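\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nei}{\mathcal{N}}
\newcommand{\gen}{\mathscr{L}^0}
\newcommand{\nar}{\mathscr{L}^1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\title{Local generation of tilings:\\ a short proof of the ramification obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short proof of the theorem of Favereau and Hoyrup that a ramified weakly mixing $\Z^2$-subshift does not belong to their class~$\gen$ of locally generated subshifts. We show that the countable part of a generation procedure can be taken to have a period. This removes the need for compact classes of functions, non-uniform local functions, finite ramifications and the Gallai--Witt theorem. The proof also applies to every transitive subshift without isolated points.
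\end{abstract}

\tableofcontents

\section{Introduction}
Some sets of tilings can be produced by letting each cell choose its tile from a small amount of input. Favereau and Hoyrup \cite{FH24} formalized this idea with a class of subshifts called~$\gen$. A procedure generating a subshift of this class has three kinds of input: a free symbol in each cell, symbols that repeat periodically in finitely many directions, and a configuration taken from a countable subshift~$K$. Each cell applies the same rule to the inputs it sees nearby.

Let us first see how such a procedure can be ruled out when~$K$ is absent. Suppose that the periodic inputs look the same around two cells~$p$ and~$p'$. If we copy the free symbols surrounding~$p'$ to the neighborhood of~$p$, then the output pattern seen at~$p'$ appears at~$p$, and nothing changes far from~$p$. The pattern has been \emph{grafted} at~$p$. A subshift is \emph{ramified} if it has configurations in which many such grafts are impossible. The main obstruction to being in~$\gen$ is the following result \cite[Theorem 5.1]{FH24}:
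\begin{center}
\emph{A ramified weakly mixing $\Z^2$-subshift does not belong to~$\gen$.}
\end{center}
It applies to the domino tilings \cite{FH24} and to eight classes of bicolor Wang tilesets \cite{FH24b}.

The difficulty comes from~$K$. In the original proof, which is the only one we know of, the input from~$K$ is frozen to a single value. This step uses a characterization of weak mixing and compact classes of functions \cite[Propositions 3.1 and 4.6--4.8]{FH24}. The resulting map no longer commutes with the shift, so the grafting argument has to be redone for non-uniform rules. That requires a second, finitary notion of ramification and the Gallai--Witt theorem \cite[Propositions 5.5 and 5.6]{FH24}.

We keep the factor map and shrink~$K$ instead. Weak mixing provides a recurrent configuration with a dense orbit. We show that any recurrent configuration can be produced from an element of~$K$ that has a period. The elements of~$K$ with this period then suffice to produce the whole subshift. So~$K$ is just one more periodic input, and the grafting argument applies as it stands. No result of \cite{FH24} is assumed. Apart from elementary topology, we need one application of van der Waerden's theorem, which the original proof also uses.

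The grafting argument (Lemma \ref{lem_graft}) is due to Favereau and Hoyrup: it condenses their Lemma 5.1 and Propositions 5.3 and 5.4. Our contribution is the reduction to that case (Lemma \ref{lem_period}), which combines two familiar ideas. Passing to a minimal subsystem that still covers the target is a standard way of lifting dynamical properties through a factor map, see for instance \cite{AG01}. Isolated points and Cantor--Bendixson derivatives are the usual tools for finding periods in countable subshifts \cite{BDJ08,BJ13}.

Sections \ref{sec_def} and \ref{sec_dynamics} recall the class~$\gen$ and the dynamical notions we need. Section \ref{sec_ramified} contains the proof, followed by examples about its assumptions, and Section \ref{sec_future} says what remains open. The classical results we rely on are stated in Appendix \ref{sec_back}.

\section{Local generation}\label{sec_def}

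\subsection{Preliminaries}
All alphabets are finite and all subshifts are two-dimensional. A \textbf{configuration} over~$A$ is an element of the compact metrizable space~$A^{\Z^2}$, on which~$\Z^2$ acts by~$\sigma^p(x)(q)=x(p+q)$. A \textbf{subshift} is a closed set of configurations that is invariant under this action, and~$A^{\Z^2}$ itself is a \textbf{fullshift}. We regard a finite product of subshifts as a subshift over the product alphabet. A non-zero vector~$w$ is a \textbf{period} of a configuration~$x$ if~$\sigma^w(x)=x$, and a period of a subshift if it is a period of all its configurations.

For~$F\subseteq\Z^2$, the \textbf{$F$-pattern of~$x$ at~$p$} is
\begin{equation*}
x[p]_F:=\sigma^p(x)|_F.
\end{equation*}
For~$r\in\N$, we write~$\Nei(F,r)=F+[-r,r]^2$.

A \textbf{factor map}~$f:Y\to X$ between subshifts is a continuous surjection commuting with every~$\sigma^p$, and~$X$ is then a \textbf{factor} of~$Y$. By uniform continuity,~$f$ has a \textbf{radius}~$\rho\in\N$: the symbol~$f(y)(p)$ is a function of~$y[p]_{[-\rho,\rho]^2}$, and this function does not depend on~$p$.

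\subsection{The class \texorpdfstring{$\gen$}{L0}}
The \textbf{basic subshifts} are the fullshifts, the countable subshifts, and the \textbf{periodic shifts}~$\{x\in A^{\Z^2}:\sigma^h(x)=x\text{ for all }h\in H\}$, where~$H$ is a subgroup of~$\Z^2$.

\begin{definition}[The class $\gen$ \cite{FH24}]
A subshift belongs to~$\gen$ if it can be obtained from basic subshifts by repeatedly taking finite products and factors.
\end{definition}

We use the following version of \cite[Proposition 2.1]{FH24}.

\begin{proposition}[Canonical form]\label{prop_form}
Every~$X\in\gen$ is a factor of~$K\times A^{\Z^2}\times P_1\times\dots\times P_m$, where~$K$ is a countable subshift and each~$P_i$ is a subshift having a period.
\end{proposition}
\begin{proof}
Products and compositions of factor maps are factor maps, so~$X$ is a factor of a finite product of basic subshifts. Gather the countable ones into~$K$ and the fullshifts into~$A^{\Z^2}$, taking a singleton if there are none. The remaining ones are periodic shifts with~$H\neq\{0\}$.
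\end{proof}

\section{Symbolic dynamics}\label{sec_dynamics}

\begin{definition}
A subshift~$X$ is \textbf{transitive} if for all non-empty open sets~$U,V\subseteq X$, some~$\sigma^p(U)$ meets~$V$. It is \textbf{weakly mixing} if~$X\times X$ is transitive. A configuration~$x$ is \textbf{recurrent} if~$\sigma^{p_n}(x)\to x$ for some sequence of pairwise distinct vectors~$p_n$.
\end{definition}

Weak mixing will be used only through the next standard fact.

\begin{proposition}\label{prop_recurrent}
Let~$X$ be a non-empty subshift which is weakly mixing, or transitive without isolated points. Then~$X$ contains a recurrent configuration with a dense orbit.
\end{proposition}
\begin{proof}
In both cases~$X$ is transitive, so some~$x\in X$ has a dense orbit (Appendix \ref{sec_baire}). If~$x$ is not isolated, then it is a limit of pairwise distinct points of its orbit, so it is recurrent. If~$x$ is isolated, then we are in the weakly mixing case. No shift of the open set~$\{(x,x)\}$ meets the open set~$\{x\}\times(X\setminus\{x\})$, so the latter is empty. Thus~$X=\{x\}$, and~$x$ is again recurrent.
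\end{proof}

\section{Ramified subshifts}\label{sec_ramified}

\subsection{Definition of ramifications}
The following notions come from \cite[Section 5.1]{FH24}. Two vectors are \textbf{independent} if they form a basis of~$\Q^2$.

\begin{definition}[Graft]
Let~$X$ be a subshift,~$x\in X$ and~$r\in\N$. An~$F$-pattern~$\pi$ can be \textbf{$r$-grafted into~$x$ at~$p$} if some~$x'\in X$ satisfies~$x'[p]_F=\pi$ and agrees with~$x$ outside~$\Nei(p+F,r)$.
\end{definition}

\begin{definition}[Ramified subshift]
A configuration~$x\in X$ is an \textbf{$(r,v)$-ramification} if there are~$u\in\Z^2$ and a finite set~$F\subseteq\Z^2$ with the following property: for all integers~$\lambda$ and~$\mu>0$, the pattern~$x[\lambda v+\mu u]_F$ cannot be $r$-grafted into~$x$ at~$\lambda v$.

The subshift~$X$ is \textbf{ramified} if, for each~$r\in\N$, it has $(r,v)$-ramifications for infinitely many pairwise independent vectors~$v$.
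\end{definition}

The finiteness of~$F$ is implicit in \cite{FH24}, where $F$-patterns serve as the colors of a finite coloring. The theorem would be false without it (Example \ref{ex_finite}).

\subsection{An obstruction to being in \texorpdfstring{$\gen$}{L0}}

\begin{theorem}[An obstruction to being in $\gen$]\label{thm_main}
Let~$X$ be a ramified $\Z^2$-subshift. If~$X$ is weakly mixing, or more generally if it contains a recurrent configuration with a dense orbit, then~$X\notin\gen$.
\end{theorem}

The proof consists of two lemmas.

\subsubsection{The countable input}

\begin{lemma}[Recurrence yields a period]\label{lem_period}
Let~$f:K\times Y\to X$ be a factor map between subshifts, with~$K$ countable. If~$x\in X$ is recurrent, then~$x=f(k,y)$ for some~$y\in Y$ and some~$k\in K$ having a period.
\end{lemma}
\begin{proof}
Let~$C\subseteq K$ be the projection of~$f^{-1}(x)$, a non-empty compact set. By compactness, the intersection of a chain of subshifts meeting~$C$ still meets~$C$. Zorn's lemma therefore gives a subshift~$L\subseteq K$ which is minimal among those meeting~$C$. The non-isolated points of~$L$ form a subshift. It is strictly smaller than~$L$, because a non-empty countable compact metric space has an isolated point, so it does not meet~$C$. In other words, \emph{every point of~$L\cap C$ is isolated in~$L$.}

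Write~$x=f(k,y)$ with~$k\in L$, and take pairwise distinct vectors~$p_n$ such that~$\sigma^{p_n}(x)\to x$. Passing to a subsequence, we may assume that~$\sigma^{p_n}(k,y)$ converges to some~$(k',y')\in L\times Y$. Then~$f(k',y')=x$, so~$k'$ lies in~$L\cap C$ and is isolated in~$L$. Hence~$\sigma^{p_n}(k)=k'$ for all large~$n$, and for such~$n$ the vector~$p_{n+1}-p_n$ is a period of~$k$.
\end{proof}

\subsubsection{The periodic inputs}
The next proof modifies the free input only. It therefore works for arbitrary subshifts with a period, and not just for periodic shifts.

\begin{lemma}[Grafting]\label{lem_graft}
Let~$P_0,\dots,P_m$ be subshifts with respective periods~$w_0,\dots,w_m$, and let~$f:A^{\Z^2}\times P_0\times\dots\times P_m\to X$ be a factor map of radius~$\rho$. If~$v$ is independent of each~$w_i$, then~$X$ has no $(2\rho,v)$-ramification.
\end{lemma}
\begin{proof}
Let~$x\in X$, let~$u\in\Z^2$ and let~$F\subseteq\Z^2$ be finite. Write~$x=f(a,z)$ with~$z=(z_0,\dots,z_m)$, and put~$W=\Nei(F,\rho)$. Expressing~$u$ in each basis~$(v,w_i)$ of~$\Q^2$ and clearing denominators, we obtain integers~$N>0$ and~$c_0,\dots,c_m$ such that
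\begin{equation*}
Nu\in c_iv+\Z w_i\quad\text{for all }i.
\end{equation*}
Color each~$n\in\Z$ by the pattern~$z[nv]_W$. There are finitely many colors, so van der Waerden's theorem (Theorem \ref{thm_vdw}) gives integers~$\lambda$ and~$b>0$ such that every~$\lambda+bc_i$ has the same color as~$\lambda$. Let~$\mu=bN$,~$p=\lambda v$ and~$p'=\lambda v+\mu u$. Since~$p'\in(\lambda+bc_i)v+\Z w_i$ and~$w_i$ is a period of~$z_i$,
\begin{equation*}
z_i[p']_W=z_i[(\lambda+bc_i)v]_W=z_i[p]_W\quad\text{for all }i.
\end{equation*}

Let~$a'\in A^{\Z^2}$ agree with~$a$ outside~$p+W$ and satisfy~$a'[p]_W=a[p']_W$, and let~$x'=f(a',z)\in X$. The $W$-pattern of~$(a',z)$ at~$p$ is the $W$-pattern of~$(a,z)$ at~$p'$, so~$x'[p]_F=x[p']_F$. Moreover,~$x'$ agrees with~$x$ outside~$\Nei(p+W,\rho)=\Nei(p+F,2\rho)$. Thus~$x[\lambda v+\mu u]_F$ can be $2\rho$-grafted into~$x$ at~$\lambda v$. As~$x$,~$u$ and~$F$ were arbitrary, there is no $(2\rho,v)$-ramification.
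\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
A ramified subshift is non-empty, so by Proposition \ref{prop_recurrent} we have in either case a recurrent~$x\in X$ with a dense orbit. Suppose that~$X\in\gen$. Proposition \ref{prop_form} gives a factor map~$f:K\times Y\to X$, where~$K$ is countable,~$Y=A^{\Z^2}\times P_1\times\dots\times P_m$ and each~$P_i$ has a period~$w_i$.

By Lemma \ref{lem_period},~$x=f(k,y)$ for some~$k\in K$ with a period~$w_0$. Let~$P_0$ be the subshift of all elements of~$K$ having period~$w_0$. The set~$f(P_0\times Y)$ is closed, shift-invariant and contains~$x$, so it is all of~$X$. Hence~$f$ restricts to a factor map~$P_0\times Y\to X$, of some radius~$\rho$. By Lemma \ref{lem_graft},~$X$ can have a $(2\rho,v)$-ramification only if~$v$ is collinear with one of~$w_0,\dots,w_m$. At most~$m+1$ such vectors are pairwise independent, so~$X$ is not ramified, a contradiction.
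\end{proof}

\subsection{Examples}
The following examples are not needed for the proof. They explain why its ingredients are there.

\begin{example}[Ramsey theory cannot be avoided]
The theorem itself implies van der Waerden's theorem for progressions of length three. Let~$X$ consist of the pairs~$(z_1,z_2)$ of configurations over~$A$ such that~$z_1$ is constant on columns and~$z_2$ is constant on rows. It belongs to~$\gen$. It is weakly mixing, since patterns whose domains share no row and no column can be chosen independently. Two of its configurations that agree outside a finite set are equal.

Suppose that~$\chi:\Z\to A$ has no monochromatic progression of length three. For~$n\geq 1$, take~$v=(n,1)$,~$u=(n,-1)$,~$F=\{(0,0)\}$ and~$x(i,j)=(\chi(\lfloor i/n\rfloor),\chi(j))$. For all~$\lambda$ and~$\mu>0$,
\begin{equation*}
x(\lambda v+\mu u)=(\chi(\lambda+\mu),\chi(\lambda-\mu))\neq(\chi(\lambda),\chi(\lambda))=x(\lambda v).
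\end{equation*}
So~$x$ is an $(r,v)$-ramification for every~$r$, and~$X$ is ramified, contradicting the theorem.
\end{example}

\begin{example}[Transitivity is not enough]
Let~$v_n=(n,1)$, and let~$(n_j)_{j\geq 1}$ be a sequence of positive integers in which each positive integer occurs infinitely often. Let~$T_j$ be a translate of~$\{0,v_{n_j},\dots,jv_{n_j}\}$ at distance at least~$j$ from~$T_1,\dots,T_{j-1}$. The orbit closure~$X$ of the indicator function of~$\bigcup_jT_j$ is transitive. Apart from that orbit, it consists of the indicator functions of the empty set, of single points, and of the sets~$p\pm\N v_n$ and~$p+\Z v_n$. It is therefore countable, and belongs to~$\gen$.

Let~$x_n$ be the indicator function of~$\Z v_n$. No other element of~$X$ agrees with~$x_n$ outside a finite set. Taking~$u=(0,1)$ and~$F=\{(0,0)\}$ shows that~$x_n$ is an $(r,v_n)$-ramification for every~$r$. Hence~$X$ is ramified.
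\end{example}

\begin{example}[The set $F$ must be finite]\label{ex_finite}
The binary configurations that are constant on rows form a weakly mixing subshift in~$\gen$. Let~$x$ have exactly one row of~$1$'s, and take~$u=(0,1)$ and~$F=\{0\}\times\Z$. The patterns~$x[\lambda v+\mu u]_F$ and~$x[\lambda v]_F$ differ whenever~$\mu>0$, and~$x$ cannot be modified inside a vertical strip only. If infinite sets were allowed,~$x$ would be an $(r,v)$-ramification for all~$r$ and~$v$.
\end{example}

\section{Future directions}\label{sec_future}
Favereau and Hoyrup propose to study subshifts that are not weakly mixing. Among transitive subshifts, Theorem \ref{thm_main} leaves out only the orbit closures of isolated configurations with no period, and the second example above shows that it can fail for those.

They also define a larger class~$\nar$, whose generating maps need not commute with the shift, and ask whether it contains the domino subshift. Both of our lemmas use this commutation, so the argument does not answer that question.

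\appendix

\section{Background}\label{sec_back}

\subsection{Ramsey theory}
\begin{theorem}[Van der Waerden \cite{vdW27}]\label{thm_vdw}
For every coloring of~$\Z$ with finitely many colors and every finite set~$S\subseteq\Z$, there are integers~$\lambda$ and~$b>0$ such that~$\lambda+bS$ is monochromatic.
\end{theorem}
This is the usual statement about arithmetic progressions, since~$S$ is contained in an interval. We apply it to~$S=\{0,c_0,\dots,c_m\}$.

\subsection{Baire category}\label{sec_baire}
\begin{theorem}[Baire category theorem]
In a non-empty compact metric space, a countable intersection of dense open sets is non-empty.
\end{theorem}
We use two textbook consequences. A non-empty countable compact metric space has an isolated point, since otherwise the complements of its points would be dense open sets with empty intersection. A non-empty transitive subshift has a dense orbit: intersect the dense open sets~$\bigcup_p\sigma^p(U)$, where~$U$ ranges over a countable basis of non-empty open sets.

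\end{document}
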